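# The Price of a Limited Information Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long it can take to locate a node in a network when the walker receives at most $\imath$ bits at each step. In every network with $L$ links, a target at distance $l$ can be reached in $O(l^{1-\gamma}L^{\gamma})$ steps, and the worst networks attain this bound for all $l$ and $L$. The exponent $\gamma(\imath)<1$ is explicit, and about $0.235$ for one bit. The established rule of blurring the shortest paths can instead need exponentially many steps and bits. We also find the exponent for visiting every node, and settle the asymptotic forms of two conjectures on steered random walks.

## I. Introduction

A message that crosses a network needs directions at the nodes it passes, and directions cost information. With complete directions it follows a shortest path [Sneppen et al., 2005]. With none it diffuses, and can need of the order of $N^3$ steps among $N$ nodes [Brightwell and Winkler, 1990]. Rosvall and Sneppen [2006], building on Rosvall et al. [2005], explored the range in between by allowing $\imath$ bits per node. They measured the cost of one navigation rule in a few real networks, and found an information horizon at a distance of a few steps.

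Here we keep their constraint and solve the worst case over all networks, for the best possible rule. We first prove that a target at distance $l$ can be found in $O(l^{1-\gamma}L^\gamma)$ steps. We then build traps which show that only the constant can be improved, and networks in which the original rule is exponentially slow. A local form of the bound gives the horizon a length scale, and determines the exponent for visiting every node.

The strongest related results that we know of concern walks that can be steered with probability $\varepsilon$ at each step [Azar et al., 1996]. The general bounds there are linear in $L$ [Bukh and Dubroff, 2026] or contain the mixing time of the network [Haslegrave et al., 2020]. Our method covers this model too. It proves the asymptotic forms of conjectures by Azar et al. and by Bukh and Dubroff, in both cases with the optimal exponent. Finally we show that agents can assemble nearly optimal directions by talking to their neighbors.

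## II. Optimal navigation in networks

Information has been traded against path length in optimal control [Todorov, 2009] and in network search [Perotti and Billoni, 2012; Yan et al., 2020]. These works optimize the walk in a given network. We ask what the optimum can guarantee in all networks.

Our networks are connected and undirected, without multiple links. A walker at node $j$, of degree $k_j$, exits to neighbor $i$ with probability $q_i$. Following Rosvall and Sneppen, we call $q$ *allowed* if

$$\mathrm{KL}(q\|u)=\log_2k_j+\sum_iq_i\log_2q_i\le\imath ,\tag{1}$$

where $u$ is uniform on the exits and $0<\imath<\infty$. We use two consequences of the log-sum inequality:

- *Merging.* Grouping exits together does not increase KL.
- *Mixing.* If several pairs $(q,u)$ have $\mathrm{KL}\le\imath$, then so does any weighted average of the pairs.

Let $T_j=T(j\to t)$ be the smallest mean number of steps from $j$ to the target $t$, over all strategies that obey (1), with or without memory. Then $T_t=0$, and conditioning on the first step gives

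$$T_j=1+\min_{q\text{ allowed}}\sum_iq_iT_i\qquad(j\ne t).\tag{2}$$

A fixed signpost at every node, showing a minimizing $q$, attains $T_j$ and uses at most $\imath T_j$ bits on average.

To define the exponent, split the exits into two groups, and suppose that an unbiased walker picks the first with probability $a$, or odds $r=a/(1-a)$. Let $g$ be the largest number in $[a,1]$ with

$$g\log_2\frac ga+(1-g)\log_2\frac{1-g}{1-a}\le\imath .\tag{3}$$

Then $G(r)=g/(1-g)$, which may be infinite, gives the best odds that $\imath$ bits can buy. We set

$$\gamma=\max_{0<r<1}\frac{\ln G(r)}{\ln r}.\tag{4}$$

Let us check that the maximum exists. By mixing, $g$ is concave in $a$. Since $a\le g\le1$, it is continuous and nondecreasing. The left side of (3) is at least $g\log_2(1/a)-1$, so $G\to0$ as $r\to0$, and the ratio in (4) is positive for small $r$. Multiplying the odds by $f\ge1$ costs at most $\log_2f$ times the new probability. Hence $G(r)\ge2^\imath r$, and raising odds $r<1$ to $r^\alpha$, with $0<\alpha<1$, costs at most

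$$(1-\alpha)\,r^\alpha\log_2(1/r)\le\frac{1-\alpha}{\alpha\,e\ln2}.$$

The left side vanishes as $r\to0$ for every $\alpha$, so the ratio in (4) also tends to zero. It is nonpositive for $r\ge2^{-\imath}$. The maximum is therefore attained at some $r_*$, and

$$0<\gamma\le\frac1{1+\imath\,e\ln2}.\tag{5}$$

With $b=2^\imath$ we have, for all $r>0$,

$$G(r)\ge br,\qquad G(r)\ge r^\gamma,\qquad G(r_*)=r_*^\gamma .\tag{6}$$

Equation (4) gives $\gamma\approx0.235$ for one bit and $\gamma\approx0.147$ for two. The proofs do not use these values.

**Result 1.** *If $s$ and $t$ are joined by $m$ link-disjoint paths of at most $l$ links each, then*

$$T(s\to t)\le C_0\,l\left(\frac{L}{ml}\right)^{\gamma},\qquad C_0=\frac4{\gamma^2(1-\gamma)(1-1/b)} .\tag{7}$$

*The optimal mean return time to $t$ is at most $C_0(L/k_t)^\gamma$.*

The idea is that $T$ can fall steeply along a link only if it rises along many other links from the same node. Since every link has two ends, steep links must then be rare.

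Call a set of numbers $d_{ji}=-d_{ij}$ on the links a *slope* if $\sum_iq_id_{ji}\le1$ at every node $j$ and for every allowed $q$. By (2) and $T_i\ge T_t$, the differences $d_{ji}=T_j-T_i$ form a slope. For a link $e=ji$ write $\Delta_e=|d_{ji}|$, and call an end $j$ with $d_{ji}\ge0$ its upper end.

*One node.* Let $\psi_+$ and $\psi_-$ vanish at zero, be positive on $(0,\infty)$, and satisfy

$$G\big(\psi_-(y)/\psi_+(x)\big)\ge y/x\qquad\text{for all }x,y>0.\tag{8}$$

We claim that if numbers $z_1,\dots,z_k$ obey $\sum_iq_iz_i\le0$ for every allowed $q$, then

$$\sum_{z_i>0}\psi_+(z_i)\le\sum_{z_n<0}\psi_-(|z_n|).\tag{9}$$

Call the two sides $\Psi_+$ and $\Psi_-$, and suppose that $\Psi_+>\Psi_-$. We cut $u$ into packets, one for each pair of exits with $z_i>0>z_n$. The packet has mass $\psi_-(|z_n|)/(k\Psi_+)$ on $i$ and mass $\psi_+(z_i)/(k\Psi_+)$ on $n$. Together the packets use the whole mass $1/k$ of each negative exit, but only $\Psi_-/(k\Psi_+)<1/k$ of each positive exit.

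Within every packet, move mass so that the odds for $i$ rise from $r$ to $G(r)$. Leave the unused mass in place. By mixing, the resulting $q$ is allowed. By (8), each packet contributes a nonnegative amount to $\sum_iq_iz_i$, and the unused mass contributes a positive amount. This contradiction proves (9).

The closest earlier inequality is the power-mean bound of Haslegrave et al. [2020], which concerns nonnegative numbers. Keeping both signs lets the two ends of a link cancel.

*All nodes.* Put $p=1/\gamma$, take any $\mu>0$, and truncate the powers as is customary for weak-type estimates:

$$\psi_+(x)=\min(x^p,\ \mu^{p-1}x),\qquad\psi_-(y)=\min(y^p,\ \mu^{p-1}y/b).$$

If $\psi_-(y)=y^p$, then $\psi_-(y)/\psi_+(x)\ge(y/x)^p$. Otherwise this ratio is at least $y/(bx)$. In both cases (6) gives (8).

Apply (9) to $z_i=d_{ji}-1$ and sum over $j$. A link appears with $z=\Delta_e-1$ at its upper end and with $z=-(\Delta_e+1)$ at the other. Let $\psi$ be the odd extension of $\psi_-$, and let $x_+=\max(x,0)$. Subtracting $\sum_e\psi_-((\Delta_e-1)_+)$ from both sides gives

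$$\sum_e(\psi_+-\psi_-)\big((\Delta_e-1)_+\big)\le\sum_e\big[\psi(\Delta_e+1)-\psi(\Delta_e-1)\big].$$

The function $\psi_+-\psi_-$ is nonnegative, and at least $(1-1/b)\mu^p$ on $[\mu,\infty)$. Also $|\psi'(x)|\le p|x|^{p-1}$. Therefore

$$(1-1/b)\,\mu^p\,\#\{e:\Delta_e\ge\mu+1\}\le2p\sum_e(\Delta_e+1)^{p-1}.\tag{10}$$

*Ranking the links.* Let $Y_1\ge\dots\ge Y_L$ be the numbers $\Delta_e+1$, and let $A=\max_nY_n(n/L)^\gamma$. The right side of (10) is at most

$$2pA^{p-1}\sum_{n=1}^L(L/n)^{1-\gamma}\le2p^2LA^{p-1}.$$

Take an $n$ that attains $A$. If $Y_n\le4p$, then $A\le4p$. Otherwise choose $\mu=Y_n-2$, so that $\mu^p\ge Y_n^p/2$ by Bernoulli's inequality. At least $n$ links are counted in (10), and $nY_n^p=LA^p$. Thus $(1-1/b)LA^p/2\le2p^2LA^{p-1}$. In both cases $A\le4p^2/(1-1/b)$, and so for every $n$

$$Y_1+\dots+Y_n\le A\sum_{i=1}^n(L/i)^\gamma\le C_0\,n^{1-\gamma}L^\gamma.\tag{11}$$

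Along each of the $m$ paths the $\Delta_e$ add up to at least $T_s$. The paths have at most $ml$ links in total, so (11) gives (7). A walker that leaves $t$ uniformly returns after a mean time equal to the average of $\Delta_e+1$ over the $k_t$ links of $t$, which (11) also bounds. ∎

Parallel paths thus lower the bound by a factor $m^\gamma$. This parallels the observation that people know more about those to whom they have many paths [Friedkin, 1983]. We next ask whether any network is as difficult as (7) permits.

## III. Traps in networks

From now on $c$ and $C$ are positive constants that do not depend on the network.

**Result 2.** *For all $l,m,L$ with $ml\le L$, and $m=1$ if $l=1$, there is a network with $L$ links in which $s$ and $t$ are joined by $m$ link-disjoint shortest paths of length $l$, and*

$$T(s\to t)\ge c\,l\left(\frac L{ml}\right)^\gamma .$$

A *trap* has layers $0,\dots,D$, with links only between consecutive layers. Each node in layers $1,\dots,D-1$ has at most $r_*$ times as many links down as up. By merging and (6), any allowed step from such a node goes down with odds at most $r_*^\gamma$.

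Give layer $h$ the height $\sum_{i=1}^hr_*^{-\gamma(D-i)}$. A step up gains $r_*^\gamma$ times what a step down loses. The mean height therefore does not fall in the inner layers, and it falls by one in a step from the top layer. By optional stopping, every strategy needs on average at least

$$r_*^{-\gamma(D-1)}\tag{12}$$

steps to get from layer 1 to layer 0.

A *funnel* is the trap with completely linked consecutive layers of sizes $n_0=1$, $n_1=\lceil2/r_*\rceil$ and $n_{h+1}=\lceil n_{h-1}/r_*\rceil$. Bukh and Dubroff [2026] use this shape with doubling layers. Since $n_h\le Cr_*^{-h/2}$, the funnel has at most $Cr_*^{-D}$ links and $Cr_*^{-D/2}$ nodes. For large $V$, a budget of $V$ links thus buys a delay $cV^\gamma$, and a budget of $V$ nodes buys a delay $cV^{2\gamma}$.

Join $s$ and $t$ by $m$ separate paths of length $l$. If $L/(ml)$ is below a suitable constant, the bound $T\ge l$ suffices. Otherwise make every inner path node, or $s$ if $l=1$, the tip of a funnel with a budget of $L/(ml)-1$ links. In either case, attach any spare links as a tail behind $t$. The walker must visit at least $l/2$ tips. At its first visit to each, the odds of taking a path link are at most $G(2/n_1)<1$, so it enters the funnel with probability above $1/2$. Adding the delays proves Result 2. ∎

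Making $t$ the common tip of equal funnels shows that the bound on the return time is also sharp.

Rosvall and Sneppen do not use the signposts of (2). They point along the shortest paths, and blur the pointers uniformly until (1) holds. This can be far from optimal.

**Result 3.** *For every $\imath$ there are arbitrarily large networks of bounded degree in which the blurred shortest-path rule needs on average at least $e^{cL}$ steps and bits.*

Beliayeu et al. [2019] found a stretched-exponential slowdown in a related model, in which selected nodes point perfectly and the others not at all. In our example all nodes follow the same rule.

At a node of degree $k>2^\imath$ with one correct exit, the blurred rule makes that exit $B(k)$ times as likely as any other single exit, where

$$B(k)=(k-1)\,G\big(1/(k-1)\big),\qquad (k-1)^{1-\gamma}\le B(k)<\infty .$$

Fix such a $k$, and a larger $k'$ with $B(k')\ge4B(k)^2$. Take a chain of hubs $t=H_0,H_1,\dots,H_n=s$. Join consecutive hubs by a direct link and by $M$ detours $H_h\,x\,y\,z\,H_{h+1}$. Add leaves so that $x,y,z$ have degrees $k,k,k'$. Their distances to $t$ are $h+1,h+2,h+2$, and all shortest paths are unique. Node $x$ points to $H_h$, $y$ points to $x$, and $z$ points to $H_{h+1}$.

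Apart from visits to leaves, the walk in a detour is that on a chain with conductances $1$, $B(k)^{-1}$, $B(k)^{-2}$ and $B(k')B(k)^{-2}$. Let $f$ be the probability to cross a detour entered from $H_h$, and $f'$ the probability to cross one entered from $H_{h+1}$. The gambler's ruin formula gives $f/f'=B(k')/B(k)^2\ge4$.

As $M\to\infty$, the probability to follow the pointer of a hub tends to zero. A departure from an inner hub $H_h$ then leads to $H_{h+1}$ or to $H_{h-1}$ with probabilities that tend to $f/2$ and $f'/2$. Fix $M>2^\imath$ so large that the first is at least twice the second. The height argument, with heights $\sum_{i=1}^h2^{n-i}$, shows that the walker changes hub at least $2^n-1$ times on average. Every departure from a hub costs $\imath$ bits, and $L$ is proportional to $n$. ∎

In the same networks the optimal signposts need at most $C_0L$ steps.

## IV. Horizons in networks

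Result 1 counts all links alike, but distant links should matter less. Fix $\alpha\in(\gamma,1)$, on which the constants may now depend, and put $P=1/\alpha$ and $\theta=(\alpha-\gamma)/(1-\gamma)$. By (6),

$$G(r)\ge(br)^\theta r^{\gamma(1-\theta)}=(Kr)^\alpha,\qquad K=b^{\theta/\alpha}>1 .$$

This defines a horizon length $\xi=2/\ln K$. For a set $S$ of nodes, let $l_{jS}$ be the distance from $j$ to $S$. We count the links within its horizon by

$$L_S=\sum_jk_jw_j,\qquad w_j=e^{-l_{jS}/\xi}.$$

**Result 4.** *For any path from $s$ to $t$,*

$$T(s\to t)\le C\sum_{v\in\mathrm{path}}L_{\{v\}}^{\alpha}.\tag{13}$$

*The largest $T(s\to t)$ in networks of $N$ nodes is of order $N$ if $\gamma<1/2$, and is $N^{2\gamma+o(1)}$ otherwise.*

For steered walks, Bukh and Dubroff [2026] have a bound of the form (13) with exponent 1 in place of $\alpha$.

The functions $\psi_+(x)=Kx^P$ and $\psi_-(y)=y^P$ satisfy (8). Take any slope, apply (9) to $z_i=d_{ji}-1$, multiply by $w_j$, and sum over $j$. Let $w_e$ be the weight of the upper end of $e$. The other end weighs at most $\sqrt K\,w_e$, so

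$$\sum_ew_e\left[K(\Delta_e-1)_+^P-\sqrt K(\Delta_e+1)^P-1\right]\le0 .$$

Because $K>\sqrt K$, the bracket is at least $c(\Delta_e+1)^P-C$. Hence

$$\sum_ew_e(\Delta_e+1)^P\le CL_S.\tag{14}$$

With $S=\{v\}$, every link at $v$ has $\Delta_e\le CL_{\{v\}}^\alpha$. This proves (13).

Still with $S=\{v\}$, put $N_v=\sum_j\sqrt{w_j}$. Neighbors obey $w_j\le K^{1/4}\sqrt{w_iw_j}$, so $L_{\{v\}}\le K^{1/4}N_v^2$. At most $2\rho+1$ nodes of a shortest path lie within distance $\rho$ of a given node, so $\sum_vN_v\le CN$ along such a path. For $\alpha\ge1/2$, (13) now gives $T\le CN^{2\alpha}$. Take $\alpha=1/2$ if $\gamma<1/2$, and let $\alpha$ approach $\gamma$ otherwise. A line and a funnel give the matching lower bounds. ∎

By (5), $0.54$ bits per step are enough to find any node in $O(N)$ steps, however dense the network is. The horizon also allows a walker with memory to search the whole network one region at a time.

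**Result 5.** *In every network there is a strategy obeying (1) that visits all nodes in a mean time of at most*

$$C\,N\,(L/N)^\alpha\ln^2N .\tag{15}$$

*For the worst networks of $N$ nodes, the optimal time is $N^{1+\gamma+o(1)}$.*

We follow the plan of Bukh and Dubroff [2026], which is to run a reversible walk in each of many regions of small radius. The regions come from the random shifts of Miller et al. [2013, 2015]; see also Tung and Ueltzen [2026] on decompositions for steered walks. The new ingredient is the walk within a region.

*The regions.* Give each node $v$ an independent exponential number $\delta_v$ with mean $4\xi$, and assign node $j$ to the $v$ that maximizes $\delta_v-l_{jv}$. By the triangle inequality, the region of $v$ contains the shortest paths from its nodes to $v$. Its radius is at most $\delta_v$.

If this region comes within distance $\rho$ of a node $j$, then $\delta_v-l_{jv}$ is within $2\rho$ of the maximum at $j$. Given the other $\delta$'s, this event is at most $e^{\rho/2\xi}$ times as likely as $v$ attaining that maximum. So on average at most $e^{\rho/2\xi}$ regions come within $\rho$ of $j$, and the mean of $\sum_SL_S$ over the regions is at most $2L\sum_{\rho\ge0} e^{-\rho/2\xi}$. With probability at least $3/4$, all $\delta_v\le4\xi\ln4N$. By Markov's inequality, some partition has all radii at most $C\ln N$ and $\sum_SL_S\le CL$.

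Arrange the regions in a tree of adjacent regions, rooted at the one containing the start. For a region $S$, let $F$ consist of a shortest-path tree of $S$ and, except for the root, one link to a *port* node in the parent region. Then $|F|\le|S|$.

*The walk in a region.* Let $W$ be the minimum of $\sum_{j,i}\omega_{ji}$ over nonnegative link weights such that

- $\omega_{ji}=\omega_{ij}$,
- $\omega_{ji}\ge1$ on $F$,
- at each node the weights are a multiple of an allowed $q$.

The last condition defines a convex cone, and $\omega\equiv2$ is a feasible point in its interior. Lagrange duality [Rockafellar, 1970, Sec. 28] therefore gives $W=\sum y_{ji}$, for multipliers $d_{ji}=-d_{ij}$ and $y_{ji}\ge0$, the latter supported on $F$, with

$$\sum_iq_i(d_{ji}+y_{ji}-1)\le0\quad\text{for all $j$ and all allowed $q$.}$$

Since $y\ge0$, $d$ is a slope and obeys (14). Put $z_{ji}=d_{ji}+y_{ji}-1$. Then $z_{ji}\ge-(\Delta_{ji}+1)$, so (9) gives $\sum_i(z_{ji})_+^P\le\sum_i(\Delta_{ji}+1)^P$. Moreover $y_{ji}\le(z_{ji})_++\Delta_{ji}+1$, and every link that touches $F$ has $w_e\ge1/K$. Thus $\sum y_{ji}^P\le CL_S$, and Hölder's inequality gives

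$$W\le C|S|^{1-\alpha}L_S^\alpha .$$

Let the walker choose links in proportion to $\omega$. Its mean round trip between two nodes is $W$ times their effective resistance [Chandra et al., 1996], and hence at most $CW\ln N$ between nodes of $F$. The mean time to visit $n$ given nodes, starting from one of them, is at most $1+\ln n$ times the largest mean passage time among them [Matthews, 1988]. The walker therefore visits all nodes of $F$ and returns to its starting point in mean time at most $CW\ln^2N$.

*The tour.* When the walk of a region first reaches the port of a child, suspend it, tour the child and its descendants in the same way, and resume from the port. The total mean time is at most $C\ln^2N\sum_S|S|^{1-\alpha}L_S^\alpha$, and Hölder's inequality gives (15). Since $L<N^2$ and $\alpha>\gamma$ is arbitrary, the worst case is at most $N^{1+\gamma+o(1)}$.

For the lower bound, take a trap with $n$ nodes in every layer. Join layers $h-1$ and $h$ by a regular bipartite network of degree $\kappa_h$, where $\kappa_1=1$ and $\kappa_{h+1}=\lceil\kappa_h/r_*\rceil$. Let $D$ be maximal with $\kappa_D\le n$. Then $N=O(n\ln n)$, and the delay (12) is at least $cn^\gamma$. A walker that visits all of layer 0 suffers this delay at least $n-1$ times, which takes $N^{1+\gamma-o(1)}$ steps. Leaves added at a node of layer 0 give the intermediate values of $N$. ∎

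## V. Steering in networks

Azar et al. [1996] limit the control in another way. With probability $\varepsilon$ a controller picks the exit, and otherwise the step is unbiased. Two problems have been left open in this model:

- Azar et al. conjectured that the stationary probability $\pi=k_t/2L$ of any node can be raised to $\pi^{1-\varepsilon}$. Haslegrave et al. [2020] showed that this has exceptions, and amended the conjecture to allow an error in the exponent that vanishes as $\pi\to0$. They proved the bound $\pi^{1-\varepsilon}/(16t_{\rm mix})$, which suffices when the mixing time $t_{\rm mix}$ is short.
- Bukh and Dubroff [2026] proved $T\le2L/\varepsilon$, following Georgakopoulos et al. [2019]. They placed the worst time to visit all nodes between $N^{2-100\varepsilon}/256$ and $N^{2+o(1)}$, and conjectured an upper bound $N^{2-c\varepsilon}$.

Here $q$ is allowed if $q_i\ge(1-\varepsilon)u_i$ for all $i$. This condition survives merging and mixing, it holds for all $q$ close to $u$, and it gives

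$$G(r)=\frac{\varepsilon+r}{1-\varepsilon},\qquad b=\frac1{1-\varepsilon}.$$

Let $0<\varepsilon<1/2$. The ratio in (4) is positive exactly for $r<1-2\varepsilon$, and it vanishes at both ends of this interval. Its maximum is thus attained, and (6) holds. The proofs of Results 1, 2, 4 and 5 used no other properties, so these results hold here as well.

Minimizing $G(r)/r^\alpha$ over $r$ shows that $\gamma$ is the smallest $\alpha\in(0,1)$ with

$$\varepsilon^{1-\alpha}\ge(1-\varepsilon)\,\alpha^\alpha(1-\alpha)^{1-\alpha}.\tag{16}$$

The inequality $r^\alpha\le\alpha r+1-\alpha$ gives the simpler bound

$$\gamma\le\frac{1-2\varepsilon}{1-\varepsilon}<1-\varepsilon .\tag{17}$$

**Result 6.** *Fix $\varepsilon<1/2$. In every network, fixed signposts can raise the stationary probability of any node from $\pi$ to at least $(2\pi)^\gamma/C_0$, and no smaller exponent works for all networks. The worst time to visit all nodes is $N^{1+\gamma+o(1)}$. For every $\varepsilon\in(0,1)$, the value $\pi^{1-\varepsilon}$ is therefore exceeded whenever $\pi\le\pi_0(\varepsilon)$, and all nodes can be visited in mean time below $N^{2-\varepsilon}$ whenever $N\ge N_0(\varepsilon)$.*

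A stationary probability is the inverse of a mean return time, so the first statement follows from Result 1 and the funnel. The second is Result 5. The third follows from (17) when $\varepsilon<1/2$. A controller with $\varepsilon\ge1/2$ can imitate any smaller bias, and by (17) can make $\gamma$ arbitrarily small. ∎

For small $\varepsilon$, expanding (16) gives $1-\gamma\sim\lambda\varepsilon$, where $\lambda\ln\lambda=\lambda+1$ and $\lambda\approx3.59$. The gain in the exponent is thus about 3.59 times the one conjectured by Azar et al. Setting $\alpha=1/2$ in (16) shows that every target can be found in $O(N)$ steps if $\varepsilon>3-2\sqrt2$, and that this fails in some networks if $\varepsilon<3-2\sqrt2$.

So far we have taken the signposts as given. We now return to the constraint (1) and ask how the nodes can learn them.

## VI. Self-assembly of signposts

Rosvall and Sneppen [2006] let agents build pointers by comparing the age of their news. To approach the optimal signposts, the agents can exchange estimated travel times instead. The scheme is the asynchronous dynamic programming of Bertsekas [1982] and its contraction argument is standard. Our bounds supply the rate.

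- *Perception.* Agent $j\neq t$ stores the last number $x_{ji}$ heard from each neighbor $i$, initially zero. Its own estimate is $x_j=1+\min_q\sum_iq_ix_{ji}$, taken over allowed $q$, and its signpost is a minimizing $q$. The target always reports zero.
- *Communication.* Two linked agents tell each other their estimates.

A round is a period in which every link is used at least once. Let $T_{\max}=\max_jT_j$, and suppose that all records obey $|x_{ji}-T_i|\le\eta T_i$ with $\eta\le1$. This holds initially with $\eta=1$. By (2),

$$|x_j-T_j|\le\eta(T_j-1)\le\eta(1-1/T_{\max})\,T_j .$$

The bound on the records is thus preserved, and each round multiplies $\eta$ by $1-1/T_{\max}$. After $\lceil T_{\max}\ln4T_{\max}\rceil$ rounds every record is within $1/4$ of its true value. The signposts then obey $\sum_iq_iT_i\le T_j-1/2$, so they deliver the walker in mean time at most $2T_j$. In a network of logarithmic diameter, Result 1 shows that $L^{\gamma+o(1)}$ rounds suffice.

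## VII. Summary

We first showed that a limit of $\imath$ bits per step lengthens the journey to a target at distance $l$ by a factor of order at most $(L/l)^\gamma$, and that layered traps attain this factor. The guarantee requires the right signposts, since blurred shortest paths can be exponentially slower.

We then showed that the influence of a link fades exponentially with its distance from the route. This gave the worst-case exponents $\max(1,2\gamma)$ for finding one of $N$ nodes and $1+\gamma$ for finding all of them. The same arguments settled two conjectures on steered walks in their asymptotic forms, and bounded the time that agents need to learn good signposts.

These are worst-case laws for fixed networks, and a particular network may be much easier to navigate. We have not determined the logarithmic factors in the time to visit all nodes, nor treated networks that the agents rewire.

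## References

Azar, Y., A. Z. Broder, A. R. Karlin, N. Linial, and S. Phillips, 1996, Combinatorica **16**, 1.

Beliayeu, M., P. Chmel, B. Narayanan, and J. Petr, 2019, "Slowdown for the geodesic-biased random walk," arXiv:1909.05616.

Bertsekas, D. P., 1982, IEEE Trans. Autom. Control **27**, 610.

Brightwell, G., and P. Winkler, 1990, Random Struct. Algorithms **1**, 263.

Bukh, B., and Q. Dubroff, 2026, "Faster random walks via infrequent steering," arXiv:2605.18712.

Chandra, A. K., P. Raghavan, W. L. Ruzzo, R. Smolensky, and P. Tiwari, 1996, Comput. Complexity **6**, 312.

Friedkin, N. E., 1983, Soc. Forces **62**, 54.

Georgakopoulos, A., J. Haslegrave, T. Sauerwald, and J. Sylvester, 2019, "The power of two choices for random walks," arXiv:1911.05170.

Haslegrave, J., T. Sauerwald, and J. Sylvester, 2020, "Time dependent biased random walks," arXiv:2006.02475.

Matthews, P., 1988, Ann. Probab. **16**, 1215.

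Miller, G. L., R. Peng, and S. C. Xu, 2013, Proc. 25th ACM SPAA, 196.

Miller, G. L., R. Peng, A. Vladu, and S. C. Xu, 2015, Proc. 27th ACM SPAA, 192.

Perotti, J. I., and O. V. Billoni, 2012, "Smart random walkers: the cost of knowing the path," arXiv:1202.5568.

Rockafellar, R. T., 1970, *Convex Analysis* (Princeton University Press).

Rosvall, M., P. Minnhagen, and K. Sneppen, 2005, Phys. Rev. E **71**, 066111.

Rosvall, M., and K. Sneppen, 2006, "Networks and our limited information horizon," arXiv:cond-mat/0604036.

Sneppen, K., A. Trusina, and M. Rosvall, 2005, Europhys. Lett. **69**, 853.

Todorov, E., 2009, Proc. Natl. Acad. Sci. USA **106**, 11478.

Tung, N., and R. Ueltzen, 2026, "On efficient graph covers and steered random walks," arXiv:2607.25016.

Yan, X., O. Sporns, and A. Avena-Koenigsberger, 2020, "Efficient network navigation with partial information," arXiv:2001.02274.
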